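\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sbp}{\sum\mathsf{smABP}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Lower Bounds for\\ Sums of Ordered Set-Multilinear Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a one-page proof of a theorem of Chatterjee, Kush, Saraf and Shpilka (CCC, 2024): whenever $\omega(\log n)=d\le n$, some set-multilinear polynomial in $\VP$, of degree $d$ in $dn$ variables, is not a sum of ordered set-multilinear algebraic branching programs of total-width $\poly(n)$. Our hard polynomial is a determinant of inner products, so it lies in $\VBP$. The proof observes that a random collection of variable sets contains a few consecutive sets from the ordering of every summand, and then counts dimensions. It works over every field. It needs no concentration, anti-concentration or random walk estimate, and no conditioning on a balanced partition.

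A variation, which adds one binomial estimate, recovers the exponential lower bound and the tightness theorem of the same authors. It also applies to the determinant, the permanent, and a set-multilinear formula of depth five.
\end{abstract}

\section{Introduction}

\subsection{Background on Algebraic Complexity}

An \emph{algebraic branching program} (ABP) is a layered directed graph with one source, one sink, and edge labels of degree at most one. It computes the sum, over all source-to-sink paths, of the product of the labels on the path. Its \emph{size} counts all its nodes, and its \emph{width} counts those in its largest layer. Families of polynomial degree with polynomial-size ABPs form the class $\VBP$. It is contained in $\VP$, the corresponding class for algebraic circuits. Proving lower bounds against these models has been a central goal since the work of Valiant \cite{Val79}.

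\subsection{Set-Multilinearity and Ordered Programs}

A polynomial is \emph{set-multilinear} over disjoint variable sets $X_1,\dots,X_d$ if each of its monomials is a product of $d$ variables, one from each set.

\begin{definition}[Ordered smABP]
An \emph{ordered set-multilinear ABP} with ordering $\sigma\in S_d$ is a product of matrices $M_1M_2\cdots M_d$, where $M_1$ has one row, $M_d$ has one column, and the entries of $M_j$ are linear forms in $X_{\sigma(j)}$. Its width is the largest number of rows or columns of any $M_j$. (The matrix $M_j$ lists the edge labels between layers $j-1$ and $j$.)
\end{definition}

\begin{definition}[$\sbp$]
A $\sbp$ is a sum $A_1+\dots+A_t$ of ordered set-multilinear ABPs, whose orderings may differ. If $A_i$ has width $s_i$, the sum has \emph{support size} $t$, \emph{max-width} $\max_i s_i$ and \emph{total-width} $\sum_i s_i$.
\end{definition}

Nisan \cite{Nis91} proved exponential lower bounds for one summand. Interest in sums comes from a simulation of Bhargav, Dwivedi and Saxena \cite{BDS24}, which turns any ABP of size $s$ for a set-multilinear polynomial into a $\sbp$ of max-width $s$ and total-width $2^{O(d\log d)}s$. Super-polynomial $\sbp$ lower bounds in degree $O(\log n/\log\log n)$ therefore carry over to general ABPs.

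\subsection{Our Results}

All statements below hold over every field, and logarithms are to base $2$. Our main contribution is a short proof of the following theorem. It is the main result of Chatterjee, Kush, Saraf and Shpilka \cite{CKSS24}, in their stronger form where the hard polynomial lies in $\VBP$. The polynomial $F_{n,d}$, defined in Section~\ref{sec:poly}, differs from theirs. It has degree $d$ and is set-multilinear over $d$ sets of $n$ variables each.

\begin{theorem}[Low-Degree $\sbp$ Lower Bounds]\label{thm:main}
Let $\omega(\log n)=d\le n$. The family $F_{n,d}$ lies in $\VBP\subseteq\VP$, and every $\sbp$ computing it has total-width $n^{\omega(1)}$.
\end{theorem}

A variation of the proof gives the other lower bounds for sums in \cite{CKSS24}, with the same polynomial.

\begin{theorem}[Exponential Lower Bounds]\label{thm:exp}
Every $\sbp$ computing $F_{n,n}$ has total-width $\exp(\Omega(n^{1/3}\log^{2/3}n))$.
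\end{theorem}

\begin{theorem}[Near-Tightness of ABP Set-Multilinearization]\label{thm:tight}
Let $\omega(\log n)=d\le n$. Every $\sbp$ of max-width $\poly(n)$ computing $F_{n,d}$ has support size $2^{\Omega(d)}$.
\end{theorem}

The exponents stated in \cite{CKSS24} are $\Omega(n^{1/3})$ for $\VP$ and $\Omega(n^\delta)$, with a small constant $\delta$, for $\VBP$. The exponent in Theorem~\ref{thm:exp} was reached earlier, for another polynomial, by Zhu, Ren and Liu \cite[Theorem 1.2]{ZRL26}.

Our ABP for $F_{n,d}$ is not set-multilinear, and the theorems above do not ask for this. If one also wants a set-multilinear upper bound, a formula of constant depth is enough.

\begin{theorem}[A Hard Formula]\label{thm:formula}
Theorems~\ref{thm:main} and~\ref{thm:tight} also hold for a polynomial $G_{n,d}$, over $d$ sets of $n$ variables each, that has a set-multilinear formula of depth five and size $O(dn^2)$.
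\end{theorem}

Finally, Arvind and Raja \cite{AR16} proved a bound of $2^{\Omega(n/t)}$ for the permanent when there are $t$ summands. We obtain a bound that does not depend on $t$.

\begin{theorem}[Determinant and Permanent]\label{thm:det}
Take the rows of a generic $n\times n$ matrix as the variable sets. Every $\sbp$ computing its determinant or its permanent has total-width $\exp(\Omega(n^{1/3}))$.
\end{theorem}

\subsection{Related Work}

Ramya and Rao \cite{RR20} and Ghosal and Rao \cite{GR21} proved exponential lower bounds for sums of read-once oblivious ABPs computing multilinear polynomials, the latter for summands of polynomial width. This corresponds to variable sets of size two.

The low-degree regime was first reached in \cite{CKSS24}. That proof slices every summand into many pieces and gives the variable sets random signs. It combines anti-concentration with the Chernoff bound to show that many pieces are biased, and then conditions on the signs being balanced. Its polynomial in $\VP$ is a recursively defined one from \cite{KS23,RY08}, which has full rank over a field of rational functions. Its extension to $\VBP$ needs the arc-partitions of \cite{DMPY12} and a long analysis of a planar random walk.

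Fabris, Limaye, Srinivasan and Yehudayoff \cite{FLSY26} related such lower bounds to the discrepancy of chains of sets, and extended them to sums of \emph{interval} programs. The closest work to ours, and the shortest earlier argument we know, is the version of their method in \cite[Proposition 3.5]{ZRL26}. It cuts each program just once, at a set of large discrepancy. It is written for multilinear interval programs, and can be adapted to give the low-degree theorem. That route has four ingredients, and we remove or simplify each of them.
\begin{itemize}
\item It bounds the probability that a random walk stays in a band. We use only that $k$ fair coins all land heads with probability $2^{-k}$.
\item It conditions on an exactly balanced partition. We need only that a random subset has at most half of the elements, which holds with probability at least $1/2$ by symmetry.
\item It bounds the rank of a product through the imbalance of both factors. We write down a spanning set.
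\item It needs a separate construction of a full-rank polynomial, such as the recursion of \cite{RY08,KS23} for circuits, or the recent second moment construction of Ren \cite{Ren26} for multilinear ABPs. We substitute a permutation matrix into a determinant.
\end{itemize}

The framework is not ours. Our measure is Nisan's rank \cite{Nis91}, in the form known as evaluation dimension (see \cite{FS13}). Random partitions, and restricting a determinant to a product of full rank, go back to Raz \cite{Raz09}. Auxiliary variables that select a matching appear in \cite{Raz06,RY08,DMPY12}, and together with inner products in \cite{KS23}. Section~\ref{sec:tight} also borrows the slicing of \cite{CKSS24}. What we add is the choice of hard polynomials, and the observation that one run of consecutive sets in each summand is enough.

Some of these works prove more than we do. We do not treat interval programs, or the $n^{\Omega(d)}$ separation in \cite{CKSS24} for a single ordered program. Nor do we reach the wider range $d=\omega(\log n/\log\log n)$ of \cite[Theorem 1.3]{ZRL26}, whose proof relies on an external theorem about tensors.

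\subsection{Proof Overview}

We keep the variable sets in some collection $P$, and substitute constants for the others in all possible ways. If $P$ contains at most half of the sets, the hard polynomial produces every one of the $n^{|P|}$ set-multilinear monomials over $P$.

Now suppose that a program of width $s$ reads $k$ sets of $P$ in a row. The substitutions do not touch this part of the program, which computes at most $s^2$ polynomials in a space of dimension $n^k$. So the program supplies at most an $s^2/n^k$ fraction of the dimensions needed. For polynomial total-width and a large constant $k$, these fractions add up to less than $1$. A random $P$ has no such run in a given ordering with probability $2^{-\Omega(d)}$. When $d=\omega(\log n)$, one choice of $P$ therefore works for all the summands.

\subsection{Structure of the paper}

Sections~\ref{sec:prel} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:tight} proves Theorems~\ref{thm:exp} and~\ref{thm:tight}, and Section~\ref{sec:more} proves Theorems~\ref{thm:formula} and~\ref{thm:det}. The only outside result we use is that, over every field, the $m\times m$ determinant has an ABP of size $\poly(m)$ \cite{MV97}.

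\section{Preliminaries}\label{sec:prel}

\subsection{Evaluation Spaces and their Properties}

Let $f$ be set-multilinear over sets $X_i=\{x_{i,1},\dots,x_{i,n}\}$, $i\in[e]$, and let $P\subseteq[e]$. A \emph{$P$-evaluation} of $f$ is obtained by substituting field constants for all variables in the sets $X_i$ with $i\notin P$. Let $\Ev_P(f)$ be the span of the $P$-evaluations of $f$. Clearly
\[
\Ev_P(f+g)\subseteq \Ev_P(f)+\Ev_P(g).
\]
Each $P$-evaluation is a linear combination of the $n^{|P|}$ \emph{monomials over $P$}, namely the products $\prod_{i\in P}x_{i,a_i}$. We call $f$ \emph{$P$-full} if $\dim\Ev_P(f)=n^{|P|}$. Write $\ip{X_i}{X_j}=\sum_{a=1}^n x_{i,a}x_{j,a}$.

\begin{obs}[Inner Product Gadget]\label{obs:ip}
If $i\mapsto i'$ is a bijection from $Q\subseteq[e]$ to $[e]\setminus Q$, then $\prod_{i\in Q}\ip{X_i}{X_{i'}}$ is $P$-full for every $P\subseteq Q$.
\end{obs}
\begin{proof}
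Setting each $X_{i'}$ to the $a_i$-th unit vector gives $\prod_{i\in Q}x_{i,a_i}$. Now set the variables in the sets indexed by $Q\setminus P$ to $1$. Every monomial over $P$ arises in this way.
\end{proof}

\begin{obs}\label{obs:fix}
Substituting constants for some of the variable sets of an ordered smABP gives an ordered smABP over the remaining sets, in the same relative order and of no larger width.
\end{obs}
\begin{proof}
Multiply each matrix that has become constant into a neighboring matrix.
\end{proof}

\subsection{A Hard Set-Multilinear Polynomial in $\VBP$}\label{sec:poly}

Let $3\le d\le n$ and $m=\lfloor d/3\rfloor$. Take sets $X_1,\dots,X_d$ of $n$ variables each. We call the first $2m$ sets \emph{main} and the others \emph{auxiliary}. Write $y_{i,j}=x_{2m+i,j}$ for $i,j\in[m]$, and define
\[
F_{n,d}=\det\Big(y_{i,j}\,\ip{X_i}{X_{m+j}}\Big)_{i,j\in[m]}\cdot\prod_{i=3m+1}^{d}x_{i,1}.
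\]
The last product only pads the degree to $d$. Expanding the determinant shows that $F_{n,d}$ is set-multilinear and depends on $\Theta(dn)$ variables. Each matrix entry has an ABP of size $O(n)$. Substituting these into an ABP for the determinant shows that $F_{n,d}$ is in $\VBP$.

\begin{lem}\label{lem:full}
For every $P\subseteq[2m]$ with $|P|\le m$, some assignment of constants to the auxiliary sets makes $F_{n,d}$ a $P$-full polynomial.
\end{lem}
\begin{proof}
Extend $P$ to a set $Q\subseteq[2m]$ of size $m$. Then $Q$ contains as many elements of $\{1,\dots,m\}$ as it omits from $\{m+1,\dots,2m\}$. So there is a permutation $\pi\in S_m$ such that each pair $\{i,m+\pi(i)\}$ has exactly one element in $Q$. Set $(y_{i,j})$ to the permutation matrix of $\pi$, and all other auxiliary variables to $1$. The result is $\pm\prod_{i=1}^m\ip{X_i}{X_{m+\pi(i)}}$, and Observation~\ref{obs:ip} applies.
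\end{proof}

\section{Separation between $\VBP$ and $\sbp$}\label{sec:main}

Theorem~\ref{thm:main} follows from the next statement.

\begin{lem}\label{lem:main}
Suppose that $F_{n,d}$ has a $\sbp$ of support size $t$ and total-width $W$. Then, for every integer $k\ge1$,
\[
\text{either}\qquad t\,(1-2^{-k})^{\lfloor 2m/k\rfloor}\ge \tfrac12,\qquad\text{or}\qquad W^2\ge n^k.
\]
\end{lem}
\begin{proof}
Let $F_{n,d}=\sum_{i=1}^tA_i$, where $A_i$ has width $s_i$, and assume that the first inequality fails.

List the indices of the main sets in the order in which $A_i$ reads them. In this list, mark $\lfloor 2m/k\rfloor$ disjoint \emph{windows} of $k$ consecutive indices. A uniformly random $P\subseteq[2m]$ contains each of these windows independently with probability $2^{-k}$. By the union bound and our assumption, with probability greater than $1/2$ it contains a window of every $A_i$. By symmetry, $|P|\le m$ with probability at least $1/2$. Fix a set $P$ with both properties.

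Assign the auxiliary sets as in Lemma~\ref{lem:full}, and keep the names $A_i$ for the programs given by Observation~\ref{obs:fix}. Their sum is now $P$-full. Let $I\subseteq P$ be a window of $A_i$, and let $B$ be the product of the $k$ consecutive matrices that read it. Then
\[
A_i=LBR=\sum_{u,v}B_{u,v}\cdot L_uR_v,
\]
where each $L_uR_v$ is set-multilinear over the main sets outside $I$. A $P$-evaluation leaves $B_{u,v}$ unchanged, and turns $L_uR_v$ into a linear combination of monomials $\mu$ over $P\setminus I$. So $\Ev_P(A_i)$ lies in the span of the products $B_{u,v}\cdot\mu$, of which there are at most $s_i^2n^{|P|-k}$. Therefore
\[
n^{|P|}\le\sum_{i=1}^t\dim\Ev_P(A_i)\le\sum_{i=1}^t s_i^2\,n^{|P|-k}\le W^2n^{|P|-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in $\VBP$ was shown in Section~\ref{sec:poly}. Fix an integer $c\ge1$, suppose that $W\le n^c$, and take $k=2c+1$. The second inequality of Lemma~\ref{lem:main} fails. Since $t\le W\le n^c$ and $m=\omega(\log n)$, the first also fails for all large $n$. This is a contradiction.
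\end{proof}

\section{Exponential Bounds and Tightness of ABP Set-Multilinearization}\label{sec:tight}

We make two changes to the argument. A window now needs only a clear majority of its indices in $P$, and we use all such windows instead of one. We state the outcome in a form that also serves in Section~\ref{sec:more}.

Let $f$ be set-multilinear over main sets $X_1,\dots,X_e$ and possibly some auxiliary sets. Call $P\subseteq[e]$ \emph{$\ell$-good} if we can assign constants to the auxiliary sets, and set all but $\ell$ variables of each main set to zero, so that the result is $P$-full over the remaining sets of size $\ell$. Setting variables to zero changes neither the ordering nor the width of a program.

\begin{lem}\label{lem:trade}
Suppose that at least a $\delta$ fraction of the subsets of $[e]$ are $\ell$-good for $f$, and that $f$ has a $\sbp$ of max-width $s$ and support size $t$. Then, for every integer $k\ge 1$,
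\[
\text{either}\qquad t\ge\delta\,(8/7)^{\lfloor e/(4k^2)\rfloor},\qquad\text{or}\qquad 2s^2>\ell^k.
\]
\end{lem}
\begin{proof}
Let $f=\sum_{i=1}^tA_i$ and assume that $2s^2\le\ell^k$. Put $r=4k^2$ and $q=\lfloor e/r\rfloor$. Split the order in which $A_i$ reads the main sets into consecutive parts: $q$ windows of length $r$, and possibly a remainder. Call a window $I$ \emph{heavy} for $P$ if $|I\cap P|-|I\setminus P|\ge k$. Let $h_i(P)$ be the number of heavy windows of $A_i$. We claim that
\begin{equation}\label{eq:cover}
\sum_{i=1}^t2^{-h_i(P)}\ge1\qquad\text{for every $\ell$-good $P$.}
\end{equation}

To see this, apply the restriction that makes $f$ a $P$-full polynomial. The restricted $A_i$ is a product of matrices $B_I$, one for each part $I$. Let $V_I$ be the span of all $(I\cap P)$-evaluations of all entries of $B_I$. We always have $\dim V_I\le\ell^{|I\cap P|}$. Each entry can be written as $\sum_\mu\mu\, b_\mu$, where $\mu$ ranges over the monomials over $I\setminus P$, and its evaluations lie in the span of the $b_\mu$. So a heavy window satisfies
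\[
\dim V_I\le s^2\ell^{|I\setminus P|}\le s^2\ell^{|I\cap P|-k}\le\tfrac12\,\ell^{|I\cap P|}.
\]
Every $P$-evaluation of $A_i$ is a sum of products that have one factor from each $V_I$. Hence
\[
\dim\Ev_P(A_i)\le\prod_I\dim V_I\le2^{-h_i(P)}\ell^{|P|}.
\]
These dimensions add up to at least $\ell^{|P|}$, which proves \eqref{eq:cover}.

Now let $P\subseteq[e]$ be uniformly random. For a window $I$, the difference $|I\cap P|-|I\setminus P|$ is a sum of $r$ independent signs. It is even, and it takes any given value with probability at most
\[
2^{-r}\binom{r}{r/2}=\prod_{j=1}^{r/2}\frac{2j-1}{2j}\le\prod_{j=1}^{r/2}\sqrt{\frac{2j-1}{2j+1}}=\frac1{\sqrt{r+1}}<\frac1{2k}.
\]
At most $k$ even integers lie strictly between $-k$ and $k$. By symmetry, $I$ is therefore heavy with probability at least $1/4$. The windows of $A_i$ are disjoint, so $\mathbb{E}[2^{-h_i(P)}]\le(7/8)^q$. By \eqref{eq:cover}, we get $\delta\le\sum_i\mathbb{E}[2^{-h_i(P)}]\le t\,(7/8)^q$.
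\end{proof}

By Lemma~\ref{lem:full}, we may apply Lemma~\ref{lem:trade} to $F_{n,d}$ with $e=2\lfloor d/3\rfloor$, $\ell=n$ and $\delta=1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $d=n$ and $k=\lceil(n/\log n)^{1/3}\rceil$. Both $e/k^2$ and $k\log n$ are $\Omega(n^{1/3}\log^{2/3}n)$, and the total-width is at least $\max\{s,t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
If $s\le n^c$ for a fixed integer $c$, take $k=2c+1$. Then $2s^2\le n^k$, so $t\ge2^{\Omega(d)}$.
\end{proof}

\section{Further Hard Polynomials}\label{sec:more}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $a=\lfloor\frac12\log n\rfloor$. There are at most $4^a\le n$ subsets $Q\subseteq[2a]$ of size $a$, so one auxiliary set can hold a variable $y_Q$ for each of them. Let $\phi_Q$ be the increasing bijection from $Q$ to $[2a]\setminus Q$, and put
\[
H=\sum_{Q}y_Q\prod_{i\in Q}\ip{X_i}{X_{\phi_Q(i)}}.
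\]
Let $G_{n,d}$ be the product of $g=\lfloor d/(2a+1)\rfloor$ copies of $H$ on disjoint variable sets, times one variable from each of the remaining sets, which we regard as auxiliary. As written, this is a set-multilinear $\Pi\Sigma\Pi\Sigma\Pi$ formula of size $O(dn^2)$. In particular, $G_{n,d}$ is in $\VBP$. It has $e=2ag=(1-o(1))d$ main sets.

Suppose that $P$ contains at most $a$ of the main sets of each copy. In each copy, choose a $Q$ that contains them, and set $y_Q$ to $1$ and the other auxiliary variables to $0$. Set the padding variables to $1$. Observation~\ref{obs:ip} now shows that $P$ is $n$-good. Such sets $P$ make up at least a $2^{-g}$ fraction of all subsets, and $g=o(d)$. For max-width at most $n^c$, Lemma~\ref{lem:trade} with $k=2c+1$ gives
\[
t\ge2^{-g}(8/7)^{\lfloor e/(4k^2)\rfloor}=2^{\Omega(d)}.
\]
As $d=\omega(\log n)$, this also rules out total-width $n^c$.
\end{proof}

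\begin{proof}[Proof of Theorem~\ref{thm:det}]
Take the first $e=2\lfloor n/2\rfloor$ rows as the main sets. If $n$ is odd, fix the last row to the last unit vector. Given $P\subseteq[e]$ with $|P|\le e/2$, pair up the main rows so that no pair lies inside $P$. In the two rows of the $j$-th pair, set all entries outside columns $2j-1$ and $2j$ to zero. Up to sign, what remains is a product of $2\times2$ determinants or permanents, one for each pair.

In such a factor, setting one row to a suitable unit vector leaves either chosen variable of the other row, up to sign. As in Observation~\ref{obs:ip}, it follows that $P$ is $2$-good. Apply Lemma~\ref{lem:trade} with $\ell=2$, $\delta=1/2$ and $k=\lceil n^{1/3}\rceil$. In either case, $\max\{s,t\}\ge\exp(\Omega(n^{1/3}))$.
\end{proof}

\end{document}
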